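\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\TRC}{\operatorname{TRC}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short construction of Witten spinors on nonspin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
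\maketitle

\begin{abstract}
We give a short proof of the theorem of Degeratu and Stern that Witten
spinors exist on asymptotically flat nonspin manifolds of nonnegative
scalar curvature, once a set carrying the spin obstruction is removed.
The proof involves no analysis near that set. We also give short proofs
of their theorems on the growth and nonuniqueness of these spinors and on
their relation to the mass.
\end{abstract}

\section{Introduction}

Spinor methods for scalar curvature require a spin structure. An oriented
manifold that has none acquires one when a suitable set $V$ of
codimension two is deleted. Degeratu and Stern~\cite{DS} studied how much
of Witten's proof of the positive mass theorem survives on the resulting
incomplete manifold. Their main theorem says that the harmonic spinors
Witten needs still exist. Their proof rests on estimates near every
stratum of $V$.

In this article we show that existence has nothing to do with the
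structure of $V$. It follows from a Neumann series and a one-dimensional
Hardy inequality, both used only on the ends. We then prove the three
other theorems of~\cite{DS}, which do concern $V$. No result of~\cite{DS}
is used.

\subsection{The positive mass theorem}

\begin{definition}
A complete connected Riemannian manifold $(M^n,g)$ is {\em asymptotically
flat of order $\tau$} if, outside a compact set $K$, it consists of
finitely many {\em ends} $M_l$, each with coordinates
$\{x\in\IR^n: |x|>T\}$, $T>1$, in which
\[
 \p^\alpha(g_{ij}-\delta_{ij})=\sO(|x|^{-\tau-|\alpha|}),
 \qquad |\alpha|\le 2 .
\]
We fix a smooth function $\rho\geq1$ on $M$ that equals $|x|$ on the ends.
\end{definition}

If $\tau>\frac{n-2}{2}$ and the scalar curvature $R$ is integrable, then
each end has a well-defined mass~\cite{Bartnik},
\[
 \mass(M_l,g)=\frac1{c_n}\lim_{L\to\infty}\int_{|x|=L}
 (\p_ig_{ij}-\p_jg_{ii})\frac{x^j}{|x|}\,d\sigma ,
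\]
where $c_n>0$ is a normalization. The mass of $M$ is the sum over the
ends. The positive mass theorem asserts that if $R\geq0$, then each end
has positive mass unless $M$ is Euclidean. It is due to Schoen and
Yau~\cite{SY} in low dimensions and to Witten~\cite{Witten} for spin
manifolds; see also~\cite{PT,Bartnik}. For nonspin manifolds of higher
dimension see~\cite{SY2,Lohkamp}, the proof for $n\le19$ in~\cite{BHHSZ},
and the proof in all dimensions by Brendle and Wang~\cite{BW}. We do not
use the positive mass theorem.

\subsection{Witten's argument}

Witten corrects a spinor $\psi_0$, constant near infinity, to a solution
of $D\psi=0$, and reads the mass from the Lichnerowicz formula
$D^2=\nabla^*\nabla+\frac R4$. On a complete spin manifold with $R\geq0$
the correction exists because $D$ maps a weighted Sobolev space onto
$L^2$; see, for example,~\cite[Proposition~4.2]{LL}. The cokernel of this
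map is the space of harmonic $L^2$-spinors. After $V$ is deleted that
space is infinite dimensional, so a different argument is needed.

\subsection{The main results}

{\em Throughout, $(M^n,g)$ is oriented, nonspin, asymptotically flat of
order $\tau>\frac{n-2}{2}$, and has $R\geq0$.} In particular $n\geq4$.
As in~\cite{DS}, we fix a compact set $V$ and a spin structure on
$M\setminus V$ with the following properties.
\begin{itemize}
\item[(V1)] $V$ is the disjoint union of embedded submanifolds $V^k$ of
codimension $k=2,6,12,\dots$, and $\bigcup_{j\geq k}V^j$ is closed for
each $k$.
\item[(V2)] The spin structure extends across no point of $V^2$.
\end{itemize}
Their construction is recalled in Section~\ref{sec:V}. We take $K$ large
enough that $V$ lies in its interior and the charts of the ends extend
across $\p K$.

Let $S$ be the complex spinor bundle of $M\setminus V$, with Clifford
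multiplication $c$ and Dirac operator $D$. The ends are simply connected,
so the orthonormalized coordinate frames trivialize $S$ over them. The
symbol $\psi_0$ always denotes a smooth spinor that vanishes near $V$
and, in these trivializations, equals a constant $\psi_{0l}$ near
infinity on each $M_l$.

\begin{definition}\label{def:ws}
A {\em Witten spinor} asymptotic to $\psi_0$ is a spinor $\psi$ on
$M\setminus V$ with
\[
 \frac{\psi-\psi_0}{\rho}\in L^2(M\setminus V),\qquad D\psi=0,\qquad
 \nabla(\psi-\psi_0)\in L^2(M_l)\ \text{ for all } l .
\]
\end{definition}

The following four theorems carry the letters they have in~\cite{DS}.
The first is the main one.

\begin{theoremA}
For every $\psi_0$ there is a Witten spinor asymptotic to $\psi_0$.
\end{theoremA}

The proof in~\cite{DS} uses two coercivity theorems. They are proved by
contradiction, from a Rellich lemma on $M\setminus V$ and Hardy
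inequalities at all the strata. It also uses an improved decay estimate
at infinity, and it has three cases, depending on $\tau$ and $n$.

We instead make the correction in two steps. Far out on an end, $D$ is a
small perturbation of the invertible Euclidean Dirac operator, so
$\psi_0$ can be made exactly harmonic there. After a cutoff, this leaves
an error that is {\em compactly supported in the ends}. To remove such an
error by duality, a test spinor $\phi$ has to be controlled by
$\|D\phi\|$ only on the ends, and Hardy's inequality along rays does
that. There is no compactness argument, no decay estimate and no division
into cases. Neither (V1) nor (V2) is used.

The tools are classical. Perturbation from a constant coefficient
operator at infinity is used in~\cite{NW,Bartnik}, and solving by duality
is familiar from~\cite{Hormander}. For weighted Poincar\'e inequalities
for spinors, see~\cite[Section~9]{BC} and~\cite{CZ}. The simplification
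comes from the order in which they are applied.

To describe $\psi$ near $V$, let $\TRC(V^k)$ be the family of geodesic
tubular neighborhoods, of small constant radius less than $\frac12$, over
relatively compact subsets of $V^k$, which avoid the strata of higher
codimension. On such a neighborhood $r$ denotes the normal distance to
$V^k$. Put
\[
 \kappa=\tfrac12\quad\text{if }k=2,\qquad
 \kappa=\tfrac{k-2}{2}\quad\text{if }k>2 .
\]
Let $H$ be the completion of $\sD:=C_0^\infty(M\setminus V,S)$ in the
norm $\|\nabla\phi\|+\|\phi/\rho\|$. This is the space $H^1_\rho$
of~\cite{DS}. Unmarked norms and pairings are those of
$L^2(M\setminus V)$.

\begin{theoremB}
Let $\psi$ be the spinor constructed in Theorem~A, or any Witten spinor
that agrees near $V$ with $Du$ for some $u\in H$. For each
$W\in\TRC(V^k)$ there is a constant $C$ with
\begin{equation}\label{eq:morrey}
 \int_{W\cap\{r<\e\}}|\psi|^2\le C\e^{2\kappa}\qquad\text{for all }\e>0 .
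\end{equation}
Consequently
\begin{equation}\label{eq:log}
 \frac{\psi}{r^{\kappa}\ln^{1/2+a}(1/r)}\in L^2(W\setminus V)
 \qquad\text{for all }a>0 .
\end{equation}
\end{theoremB}

The estimate in~\cite{DS} is~\eqref{eq:log}. The spinors constructed
there have the form $Du$ near $V$, so Theorem~B covers them too.

\begin{theoremC}
Suppose that $R\in L^1(M)$ and that some $\psi_{0l}$ is nonzero. If there
is a Witten spinor $\psi$ asymptotic to $\psi_0$ with
\begin{equation}\label{eq:wish}
 \frac{\psi}{r^{1/2}\ln^{1/2}(1/r)}\in L^2(W\setminus V)
 \qquad\text{for all }W\in\TRC(V^2),
\end{equation}
then $\sum_l|\psi_{0l}|^2\mass(M_l,g)>0$. In particular, $M_l$ has
positive mass if $\psi_{0l}$ is the only nonzero constant, and $M$ has
positive mass if $|\psi_{0l}|=1$ for all $l$.
\end{theoremC}

For Theorems B and C we keep three ideas from~\cite{DS}: the radial and
angular Hardy inequalities, the identity of Agmon~\cite{Agmon}, and the
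use in Theorem~C of a weight vanishing like $r^{1/2}$. We combine them in
one inequality, Proposition~\ref{prop:weight}, which holds at every
stratum and needs no bootstrapping. The two theorems come from two
choices of weight in it.

\begin{theoremD}
The space of spinors $h\in L^2(M\setminus V)$ with $Dh=0$ is infinite
dimensional. Hence there are infinitely many Witten spinors asymptotic to
each $\psi_0$.
\end{theoremD}

The statement in~\cite{DS} also assumes $R\in L^1$, which we do not need,
and $V^2\neq\emptyset$, which is automatic. We prove Theorem~D with one
explicit family of approximate solutions concentrating at $V^2$. Its flat
model is known from the theory of $\IZ_2$-harmonic
spinors~\cite{Takahashi,Parker1,Parker2}. For the analogous theory along
a smooth closed branching locus in any dimension, see~\cite{BeW}.

\subsection{Plan of the paper}

Section~\ref{sec:V} describes $V$ and the spin structure near it.
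Section~\ref{sec:ends} treats the ends. Section~\ref{sec:H} records the
properties of $H$, and Section~\ref{sec:near} proves the weighted
inequality near $V$. The theorems are proved in Section~\ref{sec:main}.
{\em The complete proof of Theorem~A consists of Sections~\ref{sec:ends}
and~\ref{sec:A}}, which can be read on their own.

Apart from textbook facts, we quote only Witten's evaluation of the
boundary term at infinity, formula~\eqref{eq:witten}, and only for
Theorem~C. We fix a smooth function $\gamma:\IR\to[0,1]$ with $\gamma=0$
on $(-\infty,1]$ and $\gamma=1$ on $[2,\infty)$.

\section{Incomplete spin structures}\label{sec:V}

\subsection{The set $V$}

The set $V$ of~\cite{DS} is obtained as follows. The maps
$\IR^{n-1}\to\IR^n$ of rank $n-b$ form a submanifold of codimension
$b(b-1)$. By Sard's theorem we can choose $n-1$ vector fields,
independent on the closures of the ends, which are transverse to these
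rank conditions for all $b\geq2$. The set $\Sigma$ where they are
dependent satisfies (V1). Its complement is parallelizable, hence spin.
Whether this spin structure extends across a point of $\Sigma^2$ is
decided on a small normal circle, so the answer is constant on each
component of $\Sigma^2$. Extend it across the components where this is
possible, and let $V$ be the rest of $\Sigma$.

\begin{lemma}\label{lem:top}
$M\setminus V$ is connected, and $V^2\neq\emptyset$.
\end{lemma}

\begin{proof}
By transversality, paths can be moved off $V$. If $V^2$ were empty, maps
of closed surfaces into $M$ could also be moved into the spin manifold
$M\setminus V$. Such maps represent all of $H_2(M,\IZ_2)$, so $w_2(M)$
would vanish.
\end{proof}

\subsection{The geometry near a stratum}

A {\em tube} at $p\in V^k$ is a set $W\in\TRC(V^k)$ over a small
coordinate ball $Y\subset V^k$ about $p$, with Fermi coordinates
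$(y,t)\in Y\times\{t\in\IR^k:|t|<r_0\}$. We take it so small that the
coordinates extend past $\overline W$ and, using (V1), that
$W\cap\bigcup_{j\geq k}V^j=Y$. Then $r=|t|$ has the unit gradient $\p_r$.
Also $d\mathrm{vol}=m\,dt\,d\mathrm{vol}_Y$, with $m$ smooth, positive,
and equal to $1$ on $Y$. Hence
\begin{equation}\label{eq:tube}
 m=1+\sO(r),\qquad \div\p_r=\frac{k-1}{r}+\sO(1).
\end{equation}

\subsection{The spin structure near the codimension $2$ stratum}
\label{sec:polar}

Let $k=2$ and write $t=(r\cos\theta,r\sin\theta)$. Choose a smooth
oriented orthonormal frame $(E_a)$ on $\overline W$ with $E_1=\p_{t^1}$
and $E_2=\p_{t^2}$ along $Y$. On $W\setminus Y$ define the {\em polar
frame}
\[
 e_1=\cos\theta\,E_1+\sin\theta\,E_2,\qquad
 e_2=-\sin\theta\,E_1+\cos\theta\,E_2,\qquad e_a=E_a\quad(a\geq3).
\]
We identify vectors with covectors. Since $dt^\alpha=E_\alpha+\sO(r)$,
\begin{equation}\label{eq:polar}
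 dr=e_1+\sO(r),\qquad r\,d\theta=e_2+\sO(r),\qquad
 |\p_\theta|=r\,(1+\sO(r)).
\end{equation}

\begin{lemma}\label{lem:polar}
The polar frame lifts to the spin structure. In the resulting
trivialization of $S$ over $W\setminus Y$,
\[
 \nabla=d+\tfrac12J\,d\theta+\sO(1),
\]
where $J=c(e_1)c(e_2)$ is a constant skew-Hermitian matrix with $J^2=-1$.
\end{lemma}

\begin{proof}
The set $W\setminus Y$ retracts onto a normal circle. The frame $(E_a)$
does not lift along that circle, since otherwise the spin structure would
extend across $Y$. The polar frame differs from it by a full rotation,
which lifts to a path from $1$ to $-1$ in $\mathrm{Spin}(n)$. So the
polar frame lifts. In this trivialization
$\nabla=d+\frac12\sum_{a<b}\langle\nabla e_a,e_b\rangle c(e_a)c(e_b)$.
Here $\langle\nabla e_1,e_2\rangle=d\theta+\langle\nabla E_1,E_2\rangle$,
and the other connection forms are bounded.
\end{proof}

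\section{Estimates on the asymptotically flat ends}\label{sec:ends}

Kato's inequality and the Lichnerowicz formula, with $R\geq0$, give
\begin{equation}\label{eq:lich}
 \|d|\phi|\|\le\|\nabla\phi\|\le\|D\phi\|\qquad\text{for all }\phi\in\sD .
\end{equation}

\subsection{Two consequences of the Lichnerowicz formula}

\begin{lemma}\label{lem:hardy}
There is a constant $C$ with
$\|\phi/\rho\|_{L^2(M\setminus K)}\le C\|D\phi\|$ for all $\phi\in\sD$.
\end{lemma}

\begin{proof}
If $T\geq0$ and $f$ is Lipschitz on $[T,\infty)$ with bounded support,
then
\[
 (n-2)\int_T^\infty f^2t^{n-3}\,dt
 =-f(T)^2T^{n-2}-2\int_T^\infty ff'\,t^{n-2}\,dt .
\]
The boundary term is nonpositive, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:1d}
 \int_T^\infty\frac{f^2}{t^2}\,t^{n-1}dt
 \le\frac{4}{(n-2)^2}\int_T^\infty (f')^2\,t^{n-1}dt .
\end{equation}
Apply this to $|\phi|$ on each coordinate ray of each end, and integrate
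over the rays. On the ends $g$ is uniformly equivalent to the Euclidean
metric, so~\eqref{eq:lich} finishes the proof.
\end{proof}

On the ends the connection forms are $\sO(\rho^{-\tau-1})$, and
$2\tau+2>n$. Thus $\nabla\psi_0$ and $D\psi_0$ are in $L^2$.

\begin{lemma}\label{lem:grad}
The third condition in Definition~\ref{def:ws} follows from the first two.
\end{lemma}

\begin{proof}
The spinor $v=\psi-\psi_0$ is smooth by elliptic regularity, and $v/\rho$
and $Dv=-D\psi_0$ are in $L^2$. Let $\eta:M\to[0,1]$ be smooth, zero near
$V$ and equal to $1$ on the ends. Put $\eta_j=\eta\,(1-\gamma(\rho/j))$,
so that $|d\eta_j|\le C/\rho$. Applying~\eqref{eq:lich} to $\eta_jv$
gives $\|\eta_j\nabla v\|\le\|Dv\|+2C\|v/\rho\|$. Let $j\to\infty$.
\end{proof}

\subsection{The Dirac equation near infinity}

\begin{lemma}\label{lem:infty}
There is a smooth spinor $\psi_1$, supported in $M\setminus K$, such that
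$D\psi_1$ has compact support and $(\psi_1-\psi_0)/\rho\in L^2$.
\end{lemma}

\begin{proof}
We work on one end at a time. In its trivialization $D=D_0+P$, where
$D_0$ is the Euclidean Dirac operator and
\[
 |Pw|\le C|x|^{-\tau}\bigl(|\p w|+|w|/|x|\bigr).
\]
Let $\dot H^1$ be the completion of the smooth compactly supported
spinors on $\IR^n$ in the norm $\|\p w\|_{L^2(\IR^n)}$. By~\eqref{eq:1d}
with $T=0$, this norm controls $\|w/|x|\|_{L^2(\IR^n)}$. The map
$D_0:\dot H^1\to L^2(\IR^n)$ is an isometry, because
$D_0^2=-\sum_i\p_i^2$. It is onto, because an $L^2$-spinor orthogonal to
its range is annihilated by $D_0$ and so has zero Fourier transform.

Let $\chi_L$ be the characteristic function of $\{|x|>L\}$, where $L>T$.
The operator $\chi_LP:\dot H^1\to L^2(\IR^n)$ has norm $\sO(L^{-\tau})$.
Fix $L$ so large that this norm is less than $1$. Then $D_0+\chi_LP$ is
invertible, and there is $w\in\dot H^1$ with
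\[
 (D_0+\chi_LP)w=-\chi_LD\psi_0 .
\]
On $\{|x|>L\}$ this says that $D(\psi_0+w)=0$, so $w$ is smooth there.
Set $\psi_1=\gamma(\frac{|x|}{2L})(\psi_0+w)$ on this end, and $\psi_1=0$
on $K$. Near infinity $D\psi_1=0$ and $\psi_1-\psi_0=w$. On the remaining
bounded region $\psi_1-\psi_0$ is bounded.
\end{proof}

\section{The Dirac operator on $M\setminus V$}\label{sec:H}

\subsection{The space $H$}

Let $\sR$ be the closure of $D(\sD)$ in $L^2$.

\begin{lemma}\label{lem:H}
The norm of $H$ is equivalent to $\|D\phi\|$. Hence $\sR=D(H)$.
\end{lemma}

\begin{proof}
For large $L$, the set $\Omega=\{\rho\le L\}\subset M$ is a compact
connected manifold with $K$ in its interior. The Poincar\'e inequality
for functions on $\Omega$ gives
\[
 \|f\|_{L^2(\Omega)}\le
 C\bigl(\|df\|_{L^2(\Omega)}+\|f\|_{L^2(\Omega\setminus K)}\bigr).
\]
For $\phi\in\sD$ take $f=|\phi|$, extended by zero across $V$. Then
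\eqref{eq:lich} and Lemma~\ref{lem:hardy} give
$\|\nabla\phi\|+\|\phi/\rho\|\le C\|D\phi\|$. Conversely,
$|D\phi|\le\sqrt n\,|\nabla\phi|$.
\end{proof}

Multiplication by a compactly supported Lipschitz function on $M$ is a
bounded operator on $H$. Also, by the lemma,
\begin{equation}\label{eq:closed}
 u_j\in H,\quad u_j\to u\text{ in }L^2_{\rm loc}(M\setminus V),\quad
 Du_j\text{ converges in }L^2\qquad\Longrightarrow\qquad u\in H .
\end{equation}

\begin{lemma}[Agmon's identity]\label{lem:agmon}
Let $U\subset M$ be open, and let $u\in H$ satisfy $D^2u=0$ on
$U\setminus V$. If $f$ is a real Lipschitz function with compact support
in $U$, then
\[
 \|D(fu)\|=\||df|\,u\|,\qquad\text{and hence}\qquad
 \|fDu\|\le2\||df|\,u\| .
\]
\end{lemma}

\begin{proof}
Let $u_j\in\sD$ converge to $u$ in $H$. Since $f^2u_j$ has compact
support in $U\setminus V$, we have $(Du,D(f^2u_j))=0$. In the limit
$(Du,D(f^2u))=0$. Now integrate the pointwise identity
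$\Re\langle Du,D(f^2u)\rangle=|D(fu)|^2-|df|^2|u|^2$.
\end{proof}

\subsection{The mass formula}

Suppose that $R\in L^1(M)$. Witten's calculation on an end $M_l$ states
that
\begin{equation}\label{eq:witten}
 \lim_{L\to\infty}\int_{|x|=L}
 \Re\langle\nabla_\nu\psi_0+c(\nu)D\psi_0,\psi_0\rangle\,d\sigma
 =\frac{c_n}{4}|\psi_{0l}|^2\mass(M_l,g),
\end{equation}
where $\nu$ is the outer unit normal; see~\cite[Section~6]{Bartnik}
or~\cite[Chapter~5]{Lee}.

\begin{proposition}\label{prop:mass}
If $R\in L^1(M)$, $D\psi=0$ and $\psi-\psi_0\in H$, then
\[
 \|\nabla\psi\|^2+\tfrac14(R\psi,\psi)
 =\frac{c_n}{4}\sum_l|\psi_{0l}|^2\mass(M_l,g).
\]
\end{proposition}

\begin{proof}
Put
$Q(\phi,v)=\Re\bigl[(\nabla\phi,\nabla v)+\frac14(R\phi,v)-(D\phi,Dv)\bigr]$.
The left side above is $Q(\psi,\psi)$. Since $\psi_0$ vanishes near $V$,
the Lichnerowicz formula and~\eqref{eq:witten} show that the right side
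is $Q(\psi_0,\psi_0)$.

Let $\phi$ be $\psi$ or $\psi_0$. As $R\in L^1$ and
$0\le R\le C\rho^{-2}$, both $\nabla\phi$ and $R^{1/2}\phi$ are in $L^2$,
and $Q(\phi,\cdot)$ is continuous on $H$. It vanishes on $\sD$ by the
Lichnerowicz formula, and so it vanishes on $H$. With $v=\psi-\psi_0$ we
get $Q(\psi,\psi)-Q(\psi_0,\psi_0)=Q(\psi,v)+Q(\psi_0,v)=0$.
\end{proof}

\section{Estimates near $V$}\label{sec:near}

In this section $W$ is a tube at a point $p\in V^k$.

\subsection{The Hardy inequality}

\begin{lemma}\label{lem:hardyV}
After decreasing the radius of $W$, there is $A>0$ such that
$q:=\frac\kappa r-A\geq\frac{\kappa}{2r}$ on $W$ and
\begin{equation}\label{eq:hardyV}
 \int\Bigl(q^2+\frac1r\Bigr)|\phi|^2\le\|D\phi\|^2
\end{equation}
for all $\phi\in H$ that vanish outside a compact subset of $W$.
\end{lemma}

\begin{proof}
By approximation and Fatou's lemma we may take $\phi\in\sD$, supported in
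$W$. We claim that, for some $C_0>0$,
\begin{equation}\label{eq:hardy0}
 \|\nabla\phi\|^2\geq
 \int\Bigl(\frac{\kappa^2}{r^2}-\frac{C_0}{r}\Bigr)|\phi|^2 .
\end{equation}

For $k>2$, put $f=|\phi|$ and $Z=\frac\kappa r\p_r$. Then
\[
 0\le\int|df+fZ|^2=\int|df|^2-(\div Z-|Z|^2)f^2,
\]
and $\div Z-|Z|^2=\kappa^2r^{-2}+\sO(r^{-1})$ by~\eqref{eq:tube}.

For $k=2$, use Lemma~\ref{lem:polar}. On $2\pi$-periodic functions, the
skew-adjoint operator $\p_\theta+\frac12J$ has spectrum
$i(\IZ+\frac12)$. Since $\nabla_{\p_\theta}=\p_\theta+\frac12J+\sO(r)$,
on every normal circle we have
\[
 \int|\nabla_{\p_\theta}\phi|^2d\theta
 \geq\bigl(\tfrac14-Cr\bigr)\int|\phi|^2d\theta .
\]
Now~\eqref{eq:hardy0} follows from $|\p_\theta|=r(1+\sO(r))$ and
$m=1+\sO(r)$.

Finally, define $A$ by $2\kappa A=C_0+2$, and decrease the radius until
$A^2\le\frac1r$ and $A\le\frac{\kappa}{2r}$ on $W$. Then
$q^2+\frac1r\le\frac{\kappa^2}{r^2}-\frac{C_0}{r}$, and
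\eqref{eq:hardyV} follows from \eqref{eq:hardy0} and~\eqref{eq:lich}.
\end{proof}

\subsection{A weighted inequality}

Choose $\beta=\beta_1(y)\beta_2(r)\in C_0^\infty(W)$ with
$0\le\beta\le1$, $\beta_1=1$ near $p$, and $\beta_2=1$ near $0$. Our
cutoff function is $\zeta=\beta^{2\kappa+1}$. It satisfies
\begin{equation}\label{eq:zeta}
 \p_r\zeta=0\ \text{ for small }r,\qquad
 |d\zeta|^2\le\frac{\zeta^2}{r}+Cr^{2\kappa}.
\end{equation}
Indeed, $|d\zeta|^2\le B\beta^{4\kappa}$ for some constant $B$. This is
at most $\zeta^2/r$ where $\beta^2\geq Br$, and at most
$B(Br)^{2\kappa}$ elsewhere.

\begin{proposition}\label{prop:weight}
Let $F$ be a real Lipschitz function on $[0,r_0]$ with
$|F|+r|F'|\le\Lambda r^{-\kappa}$, and put $f=\zeta F(r)$. Suppose that
$\phi\in L^2(W\setminus V)$ satisfies $f\phi\in H$ and
$\|D(f\phi)\|=\||df|\,\phi\|$. Then
\[
 \int\zeta^2\bigl(q^2F^2-(F')^2\bigr)|\phi|^2
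 \le C\Lambda^2\int_W|\phi|^2,
\]
where $C$ is independent of $F$ and $\phi$.
\end{proposition}

\begin{proof}
By~\eqref{eq:zeta},
\[
 |df|^2=\zeta^2(F')^2+2\zeta FF'\p_r\zeta+F^2|d\zeta|^2
 \le\zeta^2(F')^2+\frac{f^2}{r}+C\Lambda^2 .
\]
Insert this in~\eqref{eq:hardyV}, applied to $f\phi$. The integral
$\int f^2|\phi|^2/r$ is finite by~\eqref{eq:hardyV}, and it cancels.
\end{proof}

We shall build $F$ from the increasing function
\[
 G(r)=r^\kappa e^{-Ar},\qquad G'=qG .
\]
The expression $q^2F^2-(F')^2$ vanishes wherever $F$ is a constant
multiple of $G$ or of $1/G$.

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem A}\label{sec:A}

Take $\psi_1$ from Lemma~\ref{lem:infty}. Since $D\psi_1$ is compactly
supported in the ends, Lemma~\ref{lem:hardy} gives
\[
 |(D\psi_1,\phi)|\le\|\rho D\psi_1\|\,\|\phi/\rho\|_{L^2(M\setminus K)}
 \le C\|D\phi\|\qquad\text{for all }\phi\in\sD .
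\]
So $D\phi\mapsto-(D\psi_1,\phi)$ is well defined and extends to a bounded
functional on the closure $\sR$ of $D(\sD)$ in $L^2$. By the Riesz
theorem there is $v\in\sR$ with
\[
 (v,D\phi)=-(D\psi_1,\phi)\qquad\text{for all }\phi\in\sD .
\]
Thus $\psi=\psi_1+v$ solves $D\psi=0$ weakly, and hence smoothly. Since
$\rho\geq1$ and $v\in L^2$, we have $(\psi-\psi_0)/\rho\in L^2$. By
Lemma~\ref{lem:grad}, $\psi$ is a Witten spinor. \qed

\subsection{Proof of Theorem B}

The spinor just constructed equals $v$ near $V$, and $v\in D(H)$ by
Lemma~\ref{lem:H}. So in all cases there are $u\in H$ and a neighborhood
$U$ of $V$ with $\psi=Du$ and $D^2u=0$ on $U\setminus V$.

Take a tube at $p\in V^k$, contained in $U$, as in
Section~\ref{sec:near}. For $0<\e<r_0$ put
\[
 F(r)=\frac{1}{G(\max(r,\e))}.
\]
By Lemma~\ref{lem:agmon}, Proposition~\ref{prop:weight} applies to $u$
and $F$, with $\Lambda=(1+\kappa)e^{Ar_0}$. The expression
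$q^2F^2-(F')^2$ is zero for $r>\e$, and is at least
$\frac{\kappa^2}{4}\e^{-2\kappa-2}$ for $r<\e$. Therefore
\[
 \int_{r<\e}\zeta^2|u|^2\le C\e^{2\kappa+2}.
\]
The function $f=\zeta^2(1-\gamma(2r/\e))$ vanishes for $r\geq\e$ and has
$|df|\le C\zeta/\e$. So the second part of Lemma~\ref{lem:agmon} gives
\[
 \int_{r<\e/2}\zeta^4|\psi|^2\le C\e^{2\kappa}.
\]

Now let $W\in\TRC(V^k)$ be arbitrary. The closure of its base is covered
by finitely many open sets, on each of which one such $\zeta$ equals $1$.
This proves~\eqref{eq:morrey} for small $\e$. For other $\e$ it holds
because $\psi\in L^2(W\setminus V)$. By~\eqref{eq:morrey}, the square of
the spinor in~\eqref{eq:log} has integral at most $Cj^{-1-2a}$ over the
shell $2^{-j-1}\le r<2^{-j}$. Summing over $j\geq1$
proves~\eqref{eq:log}. \qed

\subsection{Proof of Theorem C}

Call $p\in M$ {\em regular} if $\eta\psi\in H$ for some
$\eta\in C_0^\infty(M)$ equal to $1$ near $p$. By a partition of unity,
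$f\psi\in H$ whenever $f$ is Lipschitz and its support is a compact set
of regular points. All points of $M\setminus V$ are regular.

\paragraph{Step 1: Every point is regular.}
We use induction on the codimension. Let $p\in V^k$, suppose that the
strata of lower codimension consist of regular points, and take a tube
$W$ at $p$ as in Section~\ref{sec:near}. Then every point of
$W\setminus Y$ is regular. For $0<2\e<\delta<r_0$ put
\[
 F(r)=\gamma(r/\e)\,\frac{G(\min(r,\delta))}{G(\delta)},\qquad
 f=\zeta F(r).
\]
Then $f\psi\in H$ and $D(f\psi)=c(df)\psi$. Moreover $|F|+r|F'|$ is
bounded independently of $\e$ and $\delta$. So
Proposition~\ref{prop:weight} applies to $\psi$ with a fixed $\Lambda$.

The expression $q^2F^2-(F')^2$ equals $q^2$ for $r>\delta$. It is at
least $-C_\delta\e^{2\kappa-2}$ for $\e<r<2\e$, and it is zero elsewhere.
Hence
\begin{equation}\label{eq:shell}
 \int_{r>\delta}\zeta^2q^2|\psi|^2\le C+C_\delta I(\e),\qquad
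 I(\e):=\e^{2\kappa-2}\int_{W\cap\{\e<r<2\e\}}|\psi|^2,
\end{equation}
with $C$ independent of $\e$ and $\delta$.

We have $\liminf_{\e\to0}I(\e)=0$. For $k>2$ this holds because
$\kappa\geq2$ and $\psi\in L^2(W\setminus V)$. For $k=2$ it holds
because~\eqref{eq:wish} gives $\sum_jI(2^{-j})/j<\infty$.
In~\eqref{eq:shell}, let $\e\to0$ along a suitable sequence, and then let
$\delta\to0$. We obtain
\begin{equation}\label{eq:overr}
 \zeta\psi/r\in L^2 .
\end{equation}
The spinors $\gamma(r/\e)\zeta\psi$ lie in $H$. The differential of
$\gamma(r/\e)$ is bounded by $C/r$ and supported in $\{r\le2\e\}$.
So~\eqref{eq:overr} shows that $D(\gamma(r/\e)\zeta\psi)$ converges to
$c(d\zeta)\psi$ in $L^2$. By~\eqref{eq:closed}, $\zeta\psi\in H$, and $p$
is regular.

\paragraph{Step 2: The mass.}
Let $v=\psi-\psi_0$. By Step~1, $v_j=(1-\gamma(\rho/j))v$ lies in $H$.
Since $v/\rho$ and $Dv$ are in $L^2$, we have $Dv_j\to Dv$ in $L^2$. So
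$v\in H$ by~\eqref{eq:closed}. Proposition~\ref{prop:mass} now gives
$\sum_l|\psi_{0l}|^2\mass(M_l,g)\geq0$, with equality only if
$\nabla\psi=0$.

If $\nabla\psi=0$, then $|\psi|$ is constant on the connected manifold
$M\setminus V$. The constant is nonzero, because $v/\rho\in L^2$ and
$\psi_0/\rho\notin L^2$. By Lemma~\ref{lem:top} there is a point of
$V^2$. Near it $r^{-2}$ is not integrable, which
contradicts~\eqref{eq:overr}. \qed

\subsection{Proof of Theorem D}

The harmonic $L^2$-spinors form the orthogonal complement $\sR^\perp$.
Take a small tube $W$ at a point of $V^2$, and a function $s$ on $Y$ with
$|ds|=1$, such as the signed distance to a hypersurface of $Y$. Extend
$s$ to be independent of $t$. In Section~\ref{sec:polar}, choose $E_3$ to
be the gradient of $s$ along $Y$. Then $ds=e_3+\sO(r)$.

We use the trivialization of Lemma~\ref{lem:polar}. The constant matrix
$ic(e_3)-c(e_1)$ has square zero, so it annihilates some constant unit
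spinor $\sigma$. By~\eqref{eq:polar} and the identity $c(e_2)J=c(e_1)$,
\begin{align*}
 c(i\,ds-dr)\sigma&=\sO(r),\\
 D(r^{-1/2}\sigma)&=r^{-1/2}\Bigl(-\frac{c(dr)}{2r}
 +\frac{c(d\theta)J}{2}+\sO(1)\Bigr)\sigma=\sO(r^{-1/2}).
\end{align*}
For $\lambda\geq1$ put
\[
 h_\lambda=\lambda^{1/2}\,\zeta\,e^{\lambda(is-r)}\,r^{-1/2}\sigma .
\]
As $\lambda\to\infty$, we have $\|h_\lambda\|^2\to\pi\int_Y\zeta^2>0$,
while $h_\lambda\to0$ locally uniformly on $M\setminus V$. So
$h_\lambda\to0$ weakly in $L^2$. The two formulas above give
\[
 |Dh_\lambda|\le C\lambda^{1/2}(1+\lambda r)e^{-\lambda r}r^{-1/2},
 \qquad\text{and so}\qquad \|rDh_\lambda\|\le C/\lambda .
\]
Let $\eta\in C_0^\infty(W)$ equal $1$ on the support of $\zeta$. For
$\phi\in\sD$, Lemmas~\ref{lem:hardyV} and~\ref{lem:H} give
$\|\eta\phi/r\|\le C\|D(\eta\phi)\|\le C\|D\phi\|$. Hence
\[
 |(h_\lambda,D\phi)|=|(rDh_\lambda,\eta\phi/r)|
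 \le\frac C\lambda\|D\phi\| .
\]
Thus the projection of $h_\lambda$ onto $\sR$ tends to zero in norm. If
$\sR^\perp$ were finite dimensional, weak convergence would make the
projection onto $\sR^\perp$ tend to zero in norm as well. This
contradicts $\lim\|h_\lambda\|>0$.

Finally, if $\psi$ is a Witten spinor asymptotic to $\psi_0$ and
$h\in\sR^\perp$, then so is $\psi+h$, by Lemma~\ref{lem:grad}. \qed

\end{document}
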